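\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mfr}[1]{\mathfrak{#1}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\Bop}{{\overline{B}}}
\newcommand{\Xh}{{\widehat{X}}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\IndCoh}{\mathrm{IndCoh}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
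\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{cInd}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title{Local Iwasawa-Tate and Hecke periods via one Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takaya and Lin compared the Iwasawa-Tate and Hecke period sheaves on the Fargues-Fontaine curve with the corresponding $L$-sheaves. We give a short proof of their two theorems, in which both $L$-sheaves are read off from one Koszul complex. As a complement, we match the extension classes in degree zero. This gives the whole normalized period conjecture for the Hecke period, under their hypotheses on the categorical correspondence for $\GL_2$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

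\subsection{Background}

Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} predict that a categorical Langlands correspondence carries the period sheaf of a $G$-variety $X$ to the $L$-sheaf of a dual $\widehat G$-variety $\Xh$. Over algebraic curves, Feng and Wang \cite{FW25} tested this on the Iwasawa-Tate and Hecke periods. Takaya and Lin \cite{TL26} stated the prediction over a non-archimedean local field, in the framework of \cite{FS24}. They proved it for the first period and, conditionally and up to an extension problem, for the second.

We give a shorter proof of these two results, and then solve the extension problem. We take the definitions from \cite{TL26}, but use none of its results.

\subsection{Formulation}

Let $F$ be a non-archimedean local field with residue field $\bb F_q$, and let $\ell\nmid q$ be a prime. Put $\Lambda=\overline{\bb Q}_\ell$ and fix $\sqrt q\in\Lambda$. Let $\nu$ be the norm character of $F^\times$. We identify characters of $F^\times$ and of $W_F$ so that a uniformizer $\varpi$ corresponds to a geometric Frobenius $\Fr$. With $A=\{\diag(1,\ast)\}\subset\GL_2$, the two dual pairs are the following.
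\begin{center}
\begin{tabular}{c|ccccc}
period & $G$ & $X$ & $\widehat G$ & $\Xh$ & grading on $\Xh$\\ \hline
Iwasawa-Tate & $\Gm$ & $\std$ & $\Gm$ & $\std$ & scaling\\
Hecke & $\GL_2$ & $\GL_2/A$ & $\GL_2$ & $\std$ & scaling
\end{tabular}
\end{center}
We spell out the definitions for these pairs. All period sheaves and $L$-sheaves below are the normalized ones, so we omit the superscript ``norm''.

\subsubsection{The $\cl A$-side}

Let $\cl D(-)=\cl D^{\mathrm{oc}}(-,\Lambda)$ be the $\ell$-adic realization of the six functor formalism of \cite{Sch25}, as in \cite[Notation]{HHS24}. Line bundles of degree $n$ form a component $[\ast/F^\times]$ of $\Bun_\Gm$. For a smooth $F^\times$-representation $M$, let $M\wt n$ be the corresponding sheaf on that component.

For the Iwasawa-Tate period, $\pi_X$ is the map to $\Bun_\Gm$ from the stack of line bundles with a section, and
\[
\cl P_X=\pi_{X!}\Lambda\otimes\underline{\deg},\qquad \underline{\deg}=\bigoplus_n\nu^{-1/2}\wt n[n].
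\]
For $X=\std^\vee$, both factors are replaced by their pullbacks along $L\mapsto L^{-1}$. For the Hecke period, $\pi_X\colon\Bun_A\to\Bun_{\GL_2}$ is the map $L\mapsto\cl O\oplus L$, and $\cl P_X=\pi_{X!}\Lambda$. In each case $\cl P_X=\bigoplus_n\cl P_{X,n}$, where $n=\deg L$.

\subsubsection{The $\cl B$-side}

Let $\WD_F=\bb G_a\rtimes W_F$. For an algebraic group $H$ over $\Lambda$, let $\Par_H$ be the derived stack of maps $[\ast/\WD_F]\to[\ast/H]$. Let $V$ be the universal representation on $\Par_{\GL_d}$ twisted by $\nu^{1/2}$. The normalized relative stack of $\Xh=\std$ is the derived stack
\[
\pi\colon E\to\Par_{\GL_d}
\]
of sections of $V$ over $[\ast/\WD_F]$. Scaling of sections grades the ind-coherent sheaf $\pi_*\omega_E$, with the convention that $V$ has weight $1$. This is also the grading by the center of $\GL_d$. The $L$-sheaf is
\[
\cl L_\Xh=\bigoplus_n\cl L_{\Xh,n},\qquad \cl L_{\Xh,n}=(\pi_*\omega_E)_n[n].
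\]
A character $\chi$ gives a point $i_\chi\colon\Spec\Lambda\to\Par_\Gm$. We have $i_{\chi*}\Lambda=\bigoplus_n\Lambda_\chi\wt n$, where $\Lambda_\chi\wt n$ is the skyscraper sheaf of weight $n$ at $\chi$.

\subsection{Main computations}

\subsubsection{The Iwasawa-Tate period}

Put $\cl H=C_c^\infty(F^\times,\Lambda)$. The correspondence for tori is a theorem of Zou \cite{Zou24}. In the conventions of \cite{TL26}, it satisfies
\begin{equation}\label{eq:torus}
\bb L_\Gm(\cl H\wt0)=\cl O,\qquad \bb L_\Gm(\chi\wt n)=\Lambda_\chi\wt n,\qquad \bb L_{\Gm\times\Gm}=\bb L_\Gm\boxtimes\bb L_\Gm .
\end{equation}

\begin{thm}[{\cite[Theorem 6]{TL26}}]\label{thm:Tate}
For the Iwasawa-Tate period, $\bb L_\Gm(\cl P_X)\cong\cl L_\Xh$. In addition, $\cl P_\std\cong\cl P_{\std^\vee}$.
\end{thm}

\subsubsection{The Hecke period}

Let $T\subset\GL_2$ be the diagonal torus, and let $B=TU$ and $\Bop=T\overline U$ be the upper and lower triangular subgroups. Fix a nontrivial smooth character $\psi$ of $U(F)=F$. Let $\cl W_\psi$ be $\cInd_{U(F)}^{\GL_2(F)}\psi$, extended by zero from the locus of trivial bundles. The hypothesis of \cite{TL26} is that there is an equivalence $\bb L\colon\cl D(\Bun_{\GL_2})\cong\IndCoh(\Par_{\GL_2})$ with the Whittaker and Eisenstein compatibilities
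\begin{equation}\label{eq:hyp}
\bb L(\cl W_\psi)\cong\cl O,\qquad
\bb L\circ\Eis_{B!}\cong\Eis^\spec_\Bop\circ\bb L_T,\qquad
\bb L\circ\Eis_{\Bop!}\cong\Eis^\spec_B\circ\bb L_T .
\end{equation}

\begin{thm}[{\cite[Theorem 7]{TL26}}]\label{thm:Hecke}
Assume \eqref{eq:hyp}. For the Hecke period, $\bb L(\cl P_{X,n})\cong\cl L_{\Xh,n}$ for all $n\neq0$. In degree zero there are fiber sequences
\begin{align}
\cl W_\psi&\to\cl P_{X,0}\to\Eis_{B!}(\cl H\wt0\boxtimes\nu^{-1/2}\wt0),\label{eq:seqA}\\
\cl O&\to\cl L_{\Xh,0}\to\Eis_\Bop^\spec(\cl O\boxtimes\Lambda_{\nu^{-1/2}}\wt0),\label{eq:seqB}
\end{align}
and $\bb L$ matches their first terms and their last terms.
\end{thm}

The simplification is on the $\cl B$-side. In \cite[Section 5]{TL26}, the Iwasawa-Tate $L$-sheaf is computed on two open sets by two different methods, and the results are glued. For the Hecke $L$-sheaf, \cite{TL26} imports two results: a formula for the pushforward from the formal neighborhood of a zero section \cite[Lemma 6.2.2]{FW25}, and the functional equation of \cite[Section 11.10]{BZSV}.

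We instead write $\pi_*\omega_E$ as a Koszul complex at the outset. For $\Gm$, it is the Koszul complex of two coprime polynomials, which gives all weights at once. For $\GL_2$, we only need to know in which weights a polynomial ring has local cohomology, and to apply a Hodge star. No gluing, formal completion, symmetric power computation or representability theorem is needed.

Several ideas are borrowed. The Koszul presentation and its symmetry come from \cite[Section 11.10]{BZSV}, where they serve to prove the functional equation; we prove what we need. Removing the zero section is the strategy of \cite{FW25}, and treating $n>0$ by duality is that of \cite{TL26}. Our $\cl A$-side is a condensed form of the arguments in \cite[Sections 3 and 7]{TL26}.

\subsubsection{The extension class}

Theorem~\ref{thm:Hecke} does not compare the middle terms of \eqref{eq:seqA} and \eqref{eq:seqB}. The following complement appears to be new.

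\begin{thm}\label{thm:full}
Assume \eqref{eq:hyp}. For the Hecke period, $\bb L(\cl P_{X,0})\cong\cl L_{\Xh,0}$. Hence $\bb L(\cl P_X)\cong\cl L_\Xh$.
\end{thm}

\subsection*{The structure of the paper}

Section~\ref{sec:A} computes the period sheaves and Section~\ref{sec:B} the $L$-sheaves. Theorems~\ref{thm:Tate} and~\ref{thm:Hecke} follow in Section~\ref{sec:comp}. Section~\ref{sec:ext} proves Theorem~\ref{thm:full} and is not needed for the other two.

\subsection*{Notation}

Functions take values in $\Lambda$, and groups act on them by $(gf)(x)=f(g^{-1}x)$. We use freely that $\cl H\otimes\chi\cong\cl H$ for every smooth character $\chi$. For $n\neq0$, we put
\[
\chi_n=\nu^{-1/2}\quad(n<0),\qquad \chi_n=\nu^{1/2}\quad(n>0).
\]
Changing the differential of a complex by signs that depend only on the degree does not change its isomorphism class, and we ignore such signs.

\section{Computations on the $\cl A$-side}\label{sec:A}

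In this section, we determine the two period sheaves degree by degree.

\subsection{Recollections}

Besides base change and the projection formula, we use three standard facts.
\begin{itemize}
\item[(A1)] For a linear algebraic group $H$ over $F$, $\cl D([\ast/H(F)])$ is the derived category of smooth representations. For a locally profinite $H(F)$-space $Z$, the $!$-pushforward along $[Z/H(F)]\to[\ast/H(F)]$ takes compactly supported sections. See \cite[Section 5]{HM24} and \cite[Sections 2 and 3]{Sch25}.
\item[(A2)] For a Harder-Narasimhan stratum $\Bun_G^b$, pullback along $\Bun_G^b\to[\ast/G_b(F)]$ is an equivalence \cite[Theorem 3.1(ii)]{Sch25}.
\item[(A3)] The space of sections $\BC(\cl O(m))$ is a point for $m<0$ and is $\underline F$ for $m=0$, and $H^1(\cl O(m))$ vanishes locally for $m\geq0$ \cite[Proposition II.2.5]{FS24}. For $m>0$, we have $R\Gamma_c(\BC(\cl O(m)),\Lambda)\cong\nu[-2m]$ as $F^\times$-representations.
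\end{itemize}
The last formula is \cite[Lemma 2.6(1)]{HI24} for torsion coefficients, and it passes to $\Lambda$ as follows. The d\'evissage to the open disc and the affine line in \cite[Section 2]{Sch25} shows that with $\bb Z_\ell$-coefficients the left side is a shifted character. This character is determined by its reductions modulo powers of $\ell$, for which the motivic and \'etale $!$-functors agree (loc.\ cit.).

The projections $\pi_X$ above are composed of inclusions of strata and of maps whose fibers are locally profinite sets or positive Banach-Colmez spaces. So these references also supply the functors $\pi_{X!}$.

For $B'\in\{B,\Bop\}$, let $\mfr p\colon\Bun_{B'}\to\Bun_{\GL_2}$ and $\mfr q\colon\Bun_{B'}\to\Bun_T$ be the projections. By definition \cite[Section 2.1]{HHS24}, $\Eis_{B'!}=\mfr p_!\mfr q^*(-\otimes K_{B'}^{1/2})$, where on the component of degree $(n_1,n_2)$
\[
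K_B^{1/2}=(\nu^{1/2}\boxtimes\nu^{-1/2})[n_2-n_1],\qquad
K_\Bop^{1/2}=(\nu^{-1/2}\boxtimes\nu^{1/2})[n_1-n_2].
\]
On the component of degree $(0,0)$, this is normalized parabolic induction, by (A1) and (A3).

\subsection{The Iwasawa-Tate period}

Let $\epsilon$ be the operator of averaging over $O_F^\times$. Then $\Delta=1-\varpi\epsilon$ is a natural endomorphism of smooth $F^\times$-representations.

\begin{lem}\label{lem:Delta}
The operator $\Delta$ maps $C_c^\infty(F)$ isomorphically onto $\cl H$.
\end{lem}

\begin{proof}
A function killed by $\epsilon$ vanishes at $0$. So $\epsilon$ has the same kernel on both spaces, and $\Delta$ is the identity there. On the images of $\epsilon$, it sends the basis $(1_{\varpi^mO_F})_{m\in\bb Z}$ to the basis $(1_{\varpi^mO_F^\times})_{m\in\bb Z}$.
\end{proof}

\begin{prop}\label{prop:TateP}
For the Iwasawa-Tate period, $\cl P_{X,0}\cong\cl H\wt0$, and $\cl P_{X,n}\cong\chi_n\wt n[-|n|]$ for $n\neq0$.
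\end{prop}

\begin{proof}
By (A1) and (A3), the degree $n$ part of $\pi_{X!}\Lambda$ is $\Lambda$ for $n<0$, $C_c^\infty(F)$ for $n=0$, and $\nu[-2n]$ for $n>0$. Tensor with $\nu^{-1/2}[n]$ and apply Lemma~\ref{lem:Delta}.
\end{proof}

\subsection{The Hecke period}

\begin{prop}\label{prop:HeckeP}
For the Hecke period, there is a fiber sequence \eqref{eq:seqA}. For $n\neq0$, we have
\[
\cl P_{X,n}\cong\Eis_{B'!}(\cl H\wt0\boxtimes\chi_n\wt n[-|n|]),
\]
where $B'=B$ if $n<0$ and $B'=\Bop$ if $n>0$.
\end{prop}

\begin{proof}
Let $n<0$, and work over the component of degree $(0,n)$ of $\Bun_T$. There $\Bun_B$ classifies extensions of $L_2$ by $L_1$ with $\deg L_1=0>\deg L_2=n$, so it is a Harder-Narasimhan stratum. By (A2), $\mfr q^*$ is an equivalence. Its inverse is $\mfr s^*$, where $\mfr s$ is the section of $\mfr q$ given by split extensions. By (A3), $\Bun_B$ is the classifying stack of the group $v\colon\BC(L_1\otimes L_2^{-1})\to\Bun_T$, and $v_!\Lambda\cong K_B$. Base change gives $\mfr s^*\mfr s_!M\cong M\otimes v_!\Lambda$ for every sheaf $M$. Hence
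\[
\mfr p_!\mfr s_!M\cong\mfr p_!\mfr q^*(M\otimes K_B)=\Eis_{B!}(M\otimes K_B^{1/2}).
\]
Take $M=\cl H\wt0\boxtimes\Lambda\wt n$, the $!$-pushforward of $\Lambda$ from the degree $n$ part of $\Bun_A$. The left side is then $\cl P_{X,n}$, and the claim follows. For $n>0$, exchange the roles of $L_1$ and $L_2$ and use $\Bop$.

Let $n=0$, and let the names of groups stand for their $F$-points. By (A1), $\cl P_{X,0}$ is the compact induction to $\GL_2$ of $\sigma=\cInd_A^{AU}\Lambda=C_c^\infty(U)$. Under the Fourier transform $f\mapsto\int f(x)\psi(xy)\,dx$, the space $\sigma$ becomes $C_c^\infty(F)$ with the action
\[
(uf)(y)=\psi(uy)f(y)\quad(u\in U),\qquad (\diag(1,g)f)(y)=\nu(g)^{-1}f(g^{-1}y).
\]
The group $AU$ acts transitively on $\{y\neq0\}$, and the stabilizer $U$ of $y=1$ acts there by $\psi$. Evaluation at $y=0$ therefore gives an exact sequence
\begin{equation}\label{eq:mir}
0\to\tau\to\sigma\to\nu^{-1}\to0,\qquad \tau=\cInd_U^{AU}\psi .
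\end{equation}
Induce it compactly to $\GL_2$. The first term becomes $\cl W_\psi$. The last becomes the unnormalized parabolic induction of $\cl H\boxtimes\nu^{-1}$, which is the normalized induction of $\cl H\boxtimes\nu^{-1/2}$.
\end{proof}

\section{Computations on the $\cl B$-side}\label{sec:B}

In this section, we write $\pi_*\omega_E$ as a Koszul complex and read off both $L$-sheaves.

\subsection{Recollections}

We use two standard facts.
\begin{itemize}
\item[(B1)] The stack $\Par_{\GL_d}$ is classical, and its dualizing complex is $\cl O$. Its components are quotients by $\GL_d$ of affine schemes of finite type. See \cite[Section 3.1]{Zhu21} and \cite[Proposition VIII.2.1]{FS24}.
\item[(B2)] For ind-coherent sheaves, pushforward along a quasi-compact schematic map $f$ commutes with $!$-pullback, and $f_*$ is left adjoint to $f^!$ if $f$ is proper. Bounded below ind-coherent and quasi-coherent complexes form the same category, compatibly with $f_*$ and, for closed immersions, with $f^!$. See \cite{Gai13}.
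\end{itemize}
All sheaves below are bounded below, so we compute with complexes of equivariant modules. For $B'\in\{B,\Bop\}$, the functor $\Eis^\spec_{B'}$ is $!$-pullback along $\Par_{B'}\to\Par_T$ followed by pushforward to $\Par_{\GL_2}$. It preserves central weights.

Let $S$ be a component of $\Par_{\GL_d}$. Write $\WD_F=(\bb G_a\times I_F)\rtimes\Fr^{\bb Z}$, and let $\Phi$ and $N$ be the Frobenius and the monodromy operator on $V$, so that $N\Phi=q\Phi N$. In characteristic zero, the cohomology of $I_F$ is the direct summand of invariants, that of $\bb G_a$ is the fiber of $N$, and that of $\Fr^{\bb Z}$ is the fiber of $\Fr-1$. Hence $R\Gamma(\WD_F,V)$ is the complex of vector bundles
\begin{equation}\label{eq:WD}
\cl E_V=\bigl[\,Q\xrightarrow{\ (\Phi-1,\ N)\ }Q\oplus Q\xrightarrow{\ (N,\ 1-q\Phi)\ }Q\,\bigr],\qquad Q=V^{I_F},
\end{equation}
in degrees $0,1,2$, compatibly with derived base change. Its sections are the points of $E$, so $E=\Spec\Sym(\cl E_V^\vee)$ over $S$.

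Let $V'=V^\vee\otimes\nu$, with operators $\Phi'=(q\Phi^\vee)^{-1}$ and $N'=-N^\vee$. Local Tate duality identifies the transpose of $\cl E_V$, placed in degrees $0,1,2$, with $\cl E_{V'}$. Explicitly, the isomorphism is given in the three degrees by $1$, by $(u,v)\mapsto(\Phi'v,-u)$, and by $-q\Phi'$.

\subsection{The Koszul complex}

Consider any complex $\cl E=[Q\xrightarrow aY\xrightarrow bP]$ of vector bundles on $S$ in degrees $0,1,2$, and put $r=\rk Q$. Let $\pi\colon E=\Spec\Sym(\cl E^\vee)\to S$ be its total space, and let $\kappa\colon E\to\bb V(Q)=\Spec\Sym Q^\vee$ be the natural closed immersion. We give $Q$, $Y$ and $P$ weight $1$.

Choose local bases $(x_\alpha)$ of $Q^\vee$ and $(y_\beta)$ of $P$, with dual bases $(x_\alpha^\vee)$ and $(y_\beta^\vee)$, and write $\iota$ for contraction. Define
\begin{gather*}
C(\cl E)=\bigoplus_{i,j,k\geq0}\Sym^iQ^\vee\otimes{\textstyle\bigwedge^j}Y\otimes\Sym^kP\otimes\det Q^\vee,\\
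\partial=\sum_\alpha x_\alpha\cdot a(x_\alpha^\vee)\wedge(-)+\sum_\beta y_\beta\cdot\iota(b^\vee(y_\beta^\vee)).
\end{gather*}
The differential $\partial$ does not depend on the bases. The summand $(i,j,k)$ has
\begin{equation}\label{eq:degrees}
\text{weight } n=j+k-i-r,\qquad \text{degree } j+2k-r=n+i+k .
\end{equation}

\begin{lem}\label{lem:Koszul}
As a graded complex of $\Sym Q^\vee$-modules, $\kappa_*\omega_E$ is $C(\cl E)$. In particular, $\pi_*\omega_E\cong C(\cl E)$.
\end{lem}

\begin{proof}
We have $\kappa_*\cl O_E=\Sym Q^\vee\otimes\bigwedge Y^\vee\otimes\Sym P^\vee$, with $Y^\vee$ in degree $-1$ and $P^\vee$ in degree $-2$. Its differential is the derivation extending $a^\vee$ and $b^\vee$, namely
\[
\sum_\alpha x_\alpha\cdot\iota(a(x_\alpha^\vee))+\sum_\beta b^\vee(y_\beta^\vee)\wedge\frac{\partial}{\partial y_\beta^\vee}.
\]
This is a bounded above complex of vector bundles on $\bb V(Q)$. By (B1), $\omega_{\bb V(Q)}=\cl O\otimes\det Q^\vee[r]$. So $\kappa_*\omega_E=R\cl Hom(\kappa_*\cl O_E,\omega_{\bb V(Q)})$ is the termwise dual, tensored with $\det Q^\vee[r]$. In characteristic zero, $\Sym^kP$ is dual to $\Sym^kP^\vee$ in such a way that $\partial/\partial y_\beta^\vee$ transposes to multiplication by $y_\beta$. Transposition also exchanges wedge product and contraction. This gives $\partial$.
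\end{proof}

Let $\pi^\circ\colon E^\circ\to S$ be the preimage in $E$ of the complement of the zero section of $\bb V(Q)$.

\begin{lem}\label{lem:open}
The restriction map $(\pi_*\omega_E)_n\to(\pi^\circ_*\omega_{E^\circ})_n$ is an isomorphism for $n<0$, and has fiber $\cl O_S$ for $n=0$.
\end{lem}

\begin{proof}
The fiber of $\pi_*\omega_E\to\pi^\circ_*\omega_{E^\circ}$ is the local cohomology of $C(\cl E)$ along the zero section of $\bb V(Q)$. The local cohomology of $\Sym Q^\vee\otimes\det Q^\vee$ is $\Sym Q$, concentrated in degree $r$. As $C(\cl E)$ is bounded below, we may apply this term by term. The fiber is thus a complex with terms
\[
\Sym^iQ\otimes{\textstyle\bigwedge^j}Y\otimes\Sym^kP\qquad\text{of weight $i+j+k$ and degree $j+2k$.}
\]
There is no term of negative weight, and the only term of weight zero is $\cl O_S$.
\end{proof}

Let $\pi'\colon E'\to S$ be the total space of $\cl E'=[P^\vee\xrightarrow{b^\vee}Y^\vee\xrightarrow{a^\vee}Q^\vee]$, graded so that the terms of $\cl E'$ have weight $1$.

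\begin{lem}\label{lem:star}
If $Y\cong Q\oplus P$ as vector bundles, then $(\pi_*\omega_E)_n[n]\cong(\pi'_*\omega_{E'})_{-n}[-n]$.
\end{lem}

\begin{proof}
Let $\theta$ be the canonical section of $\det Y^\vee\otimes\det Y$. The Hodge star
\[
{\textstyle\bigwedge^j}Y\xrightarrow{\ \sim\ }{\textstyle\bigwedge^{\rk Y-j}}Y^\vee\otimes\det Y,\qquad v_1\wedge\dots\wedge v_j\mapsto\iota(v_1)\cdots\iota(v_j)\theta
\]
turns $v\wedge(-)$ into $\iota(v)$. It also turns $\iota(\eta)$ into $\eta\wedge(-)$ for $\eta\in Y^\vee$, by induction on $j$: we have $\eta\wedge\theta=0$, and both pairs of operators have anticommutator $\langle\eta,v\rangle$. Since $\det Y\otimes\det Q^\vee\cong\det P$, the star identifies the summand $(i,j,k)$ of $C(\cl E)$ with the summand $(k,\rk Y-j,i)$ of $C(\cl E')$, and matches the differentials. By \eqref{eq:degrees}, these summands have opposite weights $n$ and $-n$, and degrees $n+i+k$ and $-n+i+k$.
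\end{proof}

\subsection{The Iwasawa-Tate $L$-sheaf}

\begin{prop}\label{prop:TateL}
For $d=1$, we have $\cl L_{\Xh,0}\cong\cl O$, and $\cl L_{\Xh,n}\cong\Lambda_{\chi_n}\wt n[-|n|]$ for $n\neq0$.
\end{prop}

\begin{proof}
On a ramified component, $Q=0$ and $C(\cl E_V)=\cl O$. The unramified component is $\Spec R\times[\ast/\Gm]$, where $R=\Lambda[t^{\pm1}]$ and $t$ is the value of the parameter at $\Fr$. There $N=0$ and $\Phi=q^{-1/2}t$. Put $f=q^{-1/2}t-1$ and $g=1-q^{1/2}t$, which vanish at $\nu^{-1/2}$ and $\nu^{1/2}$ respectively. By \eqref{eq:WD},
\[
C(\cl E_V)=R[x,y]\otimes{\textstyle\bigwedge}(e_1,e_2),\qquad \partial=fx\cdot e_1\wedge(-)+gy\cdot\iota(e_2^\vee).
\]
This is the Koszul complex of the regular sequence $(fx,gy)$, and its last term $R[x,y]e_1$ is generated in weight $0$ and degree $0$. Since $(f,g)=R$, it is quasi-isomorphic to
\[
R[x,y]/(fx,gy)=R\oplus\bigoplus_{i\geq1}(R/f)\,x^i\oplus\bigoplus_{k\geq1}(R/g)\,y^k .
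\]
Here $x^i$ has weight $-i$ and degree $0$, and $y^k$ has weight $k$ and degree $2k$. Shifting the weight $n$ part by $[n]$ gives the claim.
\end{proof}

\subsection{The Hecke $L$-sheaf}

\begin{prop}\label{prop:HeckeL}
For $d=2$, there is a fiber sequence \eqref{eq:seqB}. For $n\neq0$, we have
\[
\cl L_{\Xh,n}\cong\Eis^\spec_{B''}(\cl O\boxtimes\Lambda_{\chi_n}\wt n[-|n|]),
\]
where $B''=\Bop$ if $n<0$ and $B''=B$ if $n>0$.
\end{prop}

\begin{proof}
The stack $E^\circ$ classifies nowhere vanishing sections of $V$ over $[\ast/\WD_F]$. Such a section is the same as a line subbundle of the universal representation together with an isomorphism of this line with $\nu^{-1/2}$. The stabilizer of the second coordinate line is $\Bop$, which acts on it through the second diagonal entry. So $E^\circ$ is the pullback of $\mathrm{id}\times i_{\nu^{-1/2}}\colon\Par_\Gm\to\Par_T$ along $\Par_\Bop\to\Par_T$. By base change,
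\[
\pi^\circ_*\omega_{E^\circ}\cong\Eis_\Bop^\spec(\cl O\boxtimes i_{\nu^{-1/2}*}\Lambda)=\bigoplus_n\Eis_\Bop^\spec(\cl O\boxtimes\Lambda_{\nu^{-1/2}}\wt n).
\]
The claims for $n\leq0$ now follow from Lemma~\ref{lem:open}.

Let $n>0$. By Tate duality, $E'$ is the stack of sections of $V'$, which is the dual of the universal representation twisted by $\nu^{1/2}$. So $E'^\circ$ classifies quotient lines of the universal representation together with an isomorphism with $\nu^{1/2}$. It is therefore the pullback of $\mathrm{id}\times i_{\nu^{1/2}}$ along $\Par_B\to\Par_T$. On $E'$, scaling weight $-n$ is central weight $n$. Lemma~\ref{lem:star}, followed by Lemma~\ref{lem:open} for $E'$, gives
\[
\cl L_{\Xh,n}\cong(\pi'_*\omega_{E'})_{-n}[-n]\cong\Eis_B^\spec(\cl O\boxtimes\Lambda_{\nu^{1/2}}\wt n)[-n].\qedhere
\]
\end{proof}

\section{Comparisons of period and $L$-sheaves}\label{sec:comp}

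In this section, we put the two computations side by side.

\subsection{Comparison for the Iwasawa-Tate period}

\begin{proof}[Proof of Theorem~\ref{thm:Tate}]
By \eqref{eq:torus}, $\bb L_\Gm$ carries the sheaves of Proposition~\ref{prop:TateP} to those of Proposition~\ref{prop:TateL}. The sheaf $\cl P_{\std^\vee}$ is the pullback of $\cl P_\std$ along $L\mapsto L^{-1}$. This pullback preserves $\cl H\wt0$ and sends $\chi_n\wt n$ to $\chi_n^{-1}\wt{-n}=\chi_{-n}\wt{-n}$. So $\cl P_{\std^\vee}\cong\cl P_\std$ by Proposition~\ref{prop:TateP}.
\end{proof}

\subsection{Comparison for the Hecke period}

\begin{proof}[Proof of Theorem~\ref{thm:Hecke}]
By \eqref{eq:torus}, $\bb L_T(\cl H\wt0\boxtimes\chi\wt n)=\cl O\boxtimes\Lambda_\chi\wt n$. The Borel subgroups in Propositions~\ref{prop:HeckeP} and~\ref{prop:HeckeL} are opposite to each other. So the Eisenstein compatibilities in \eqref{eq:hyp} match the parts with $n\neq0$, as well as the last terms of \eqref{eq:seqA} and \eqref{eq:seqB}. The Whittaker compatibility matches the first terms.
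\end{proof}

\section{The extension class in degree zero}\label{sec:ext}

In this section, we prove Theorem~\ref{thm:full}. Let $\cl I$ and $\cl J$ be the last terms of \eqref{eq:seqA} and \eqref{eq:seqB}, and let
\[
e\colon\cl I\to\cl W_\psi[1],\qquad e'\colon\cl J\to\cl O[1]
\]
be the connecting maps. We show that each generates its group of extensions.

\subsection{The $\cl A$-side}

\begin{lem}\label{lem:genA}
The ring $\End(\cl I)$ is commutative, and $u\mapsto e\circ u$ is a bijection from $\End(\cl I)$ to $\Hom(\cl I,\cl W_\psi[1])$.
\end{lem}

\begin{proof}
The locus of trivial bundles is open, so we may compute with smooth representations. Names of groups again stand for their $F$-points. We have $B=Z\times AU$, where $Z$ is the center. Tensoring \eqref{eq:mir} with $C_c^\infty(Z)$ gives an exact sequence of $B$-representations
\[
0\to\tilde\tau\to\tilde\sigma\to\rho\to0,\qquad \rho=\cl H\boxtimes\nu^{-1}.
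\]
Its image under the unnormalized induction $\Ind=\Ind_B^{\GL_2}$ is \eqref{eq:seqA}.

Put $\delta_B=\nu\boxtimes\nu^{-1}$ and $\Jac(\Pi)=\Pi_{\overline U}\otimes\delta_B$, and let $w$ be the nontrivial Weyl element. For a smooth $B$-representation $\xi$, the open and the closed $\Bop$-orbit on $\GL_2/B$ give a natural exact sequence of $T$-representations
\[
0\to\xi\xrightarrow{\ \eta\ }\Jac(\Ind\xi)\to(\xi_U)^w\otimes\delta_B\to0 .
\]
Bernstein's second adjointness theorem says that, on $T$-representations, $\eta$ is the unit of an adjunction between the exact functors $\Ind$ and $\Jac$ \cite[Section 6]{BK15}.

For $\xi=\tilde\tau$ the last term vanishes, since $\tau_U=0$ (this is a case of a result of \cite{BH03}). For $\xi=\rho$ the last term is isomorphic to $\cl H$ as an $A$-representation, so it has no $A$-eigenvector and receives no nonzero map from $\rho$. Hence
\[
\Hom(\cl I,\cl W_\psi[1])\cong\Ext^1_T(\rho,\tilde\tau),\qquad \End(\cl I)\cong\End_T(\rho)=\End_{F^\times}(\cl H).
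\]
The second map is an isomorphism of rings, and the last ring is commutative. By the naturality of $\eta$, the map $u\mapsto e\circ u$ becomes the middle arrow of the exact sequence
\[
\Hom_T(\rho,\tilde\sigma)\to\End_T(\rho)\to\Ext^1_T(\rho,\tilde\tau)\to\Ext^1_T(\rho,\tilde\sigma).
\]
The first group is zero, because $\sigma$ has no $A$-eigenvector. It remains to see that the last arrow is zero.

After a twist by $\nu$, the restriction of \eqref{eq:mir} to $A$ is $0\to\cl H\to C_c^\infty(F)\to\Lambda\to0$. By Lemma~\ref{lem:Delta}, the inclusion $\tilde\tau\to\tilde\sigma$ is then isomorphic to the endomorphism $\Delta$ of $\tilde\sigma$. Since $\Delta$ is natural and kills the twisted $\rho$, it acts by zero on $\Ext^1_T(\rho,\tilde\sigma)$.
\end{proof}

\subsection{The $\cl B$-side}

\begin{lem}\label{lem:genB}
Every map $\cl J\to\cl O[1]$ has the form $e'\circ v$ with $v\in\End(\cl J)$.
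\end{lem}

\begin{proof}
We work on a component $S$. If $r=0$, then $E^\circ$ is empty and $\cl J=0$, so assume $r\geq1$. The quotient $\bb P$ of $E^\circ$ by scaling is closed in the projective bundle $\bb P(Q)$ of lines in $Q$. Let $p\colon\bb P\to S$ and $\bar p\colon\bb P(Q)\to S$ be the projections, which are proper. As $E^\circ\to\bb P$ is a $\Gm$-torsor, we have $\cl J=p_*p^!\cl O[1]$.

The counit $\kappa_*\omega_E\to\omega_{\bb V(Q)}$ is the projection of $C(\cl E_V)$ onto the summands with $j=k=0$. It induces a map from the fiber sequence of Lemma~\ref{lem:open} for $E$ to the one for $\bb V(Q)$. In weight zero, this map is the identity on the first terms $\cl O$. Hence $e'$ is the composite
\[
p_*p^!\cl O[1]\to\bar p_*\bar p^!\cl O[1]\to\cl O[1]
\]
of the counit for $\bb P\hookrightarrow\bb P(Q)$ and the connecting map for $\bb V(Q)$. The latter is an isomorphism, because $\Sym Q^\vee\otimes\det Q^\vee$ has only negative weights. The counit $\bar p_*\bar p^!\cl O\to\cl O$ of a projective bundle is also an isomorphism.

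So, up to an automorphism of $\cl O$, the map $e'$ is the counit of $(p_*,p^!)$. By adjunction, every map $p_*p^!\cl O[1]\to\cl O[1]$ factors as $p_*$ of an endomorphism of $p^!\cl O[1]$, followed by this counit.
\end{proof}

\subsection{Comparison}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
By Theorem~\ref{thm:Hecke}, we may transport $e$ along $\bb L$ to a map $\cl J\to\cl O[1]$ with fiber $\bb L(\cl P_{X,0})$. Lemma~\ref{lem:genA} gives $e'=e\circ u$, and Lemma~\ref{lem:genB} gives $e=e'\circ v$, for some $u,v\in\End(\cl J)$. Then $e=e\circ uv$, so $uv=1$ by Lemma~\ref{lem:genA}. As $\End(\cl J)$ is commutative, $u$ is an automorphism. Thus $e$ and $e'$ have isomorphic fibers, that is, $\bb L(\cl P_{X,0})\cong\cl L_{\Xh,0}$. Summing over $n$ gives the last claim.
\end{proof}

\begin{thebibliography}{HHS24}

\bibitem[BH03]{BH03} C.~J.~Bushnell and G.~Henniart, \emph{Generalized Whittaker models and the Bernstein center}, Amer. J. Math. \textbf{125} (2003), 513--547.

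\bibitem[BK15]{BK15} R.~Bezrukavnikov and D.~Kazhdan, \emph{Geometry of second adjointness for $p$-adic groups}, Represent. Theory \textbf{19} (2015), 299--332.

\bibitem[BZSV]{BZSV} D.~Ben-Zvi, Y.~Sakellaridis and A.~Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.

\bibitem[FS24]{FS24} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[FW25]{FW25} T.~Feng and J.~Wang, \emph{Geometric Langlands duality for periods}, Geom. Funct. Anal. \textbf{35} (2025), 463--541.

\bibitem[Gai13]{Gai13} D.~Gaitsgory, \emph{Ind-coherent sheaves}, Mosc. Math. J. \textbf{13} (2013), 399--528.

\bibitem[HHS24]{HHS24} L.~Hamann, D.~Hansen and P.~Scholze, \emph{Geometric Eisenstein series I: finiteness theorems}, arXiv:2409.07363.

\bibitem[HI24]{HI24} L.~Hamann and N.~Imai, \emph{Dualizing complexes on the moduli of parabolic bundles}, arXiv:2401.06342.

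\bibitem[HM24]{HM24} C.~Heyer and L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[Sch25]{Sch25} P.~Scholze, \emph{Geometrization of the local Langlands correspondence, motivically}, arXiv:2501.07944.

\bibitem[TL26]{TL26} Y.~Takaya and M.~Lin, \emph{Categorification of local relative Langlands duality}, arXiv:2601.02258.

\bibitem[Zhu21]{Zhu21} X.~Zhu, \emph{Coherent sheaves on the stack of Langlands parameters}, arXiv:2008.02998.

\bibitem[Zou24]{Zou24} K.~Zou, \emph{The categorical form of Fargues' conjecture for tori}, arXiv:2202.13238.

\end{thebibliography}

\end{document}
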